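\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\cc}{cc}
\DeclareMathOperator{\Ess}{Ess}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bfq}{\mathbf{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\begin{document}
\title{Pattern positivity for Hecke words and commutation classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $k$, the number of Hecke words of length $\ell(w)+k$ for a permutation $w$ is a nonnegative integer combination of the pattern counts of $w$. This confirms a conjecture of Cavey, Dennin and Tenner, who proved the case $k=0$. The proof is an algorithmic bijection, and it says what the coefficients count. The same bijection gives pattern positivity for the number of commutation classes of $w$ and for the number of multichains below $w$ in the weak order. The results on words and commutation classes also hold for signed permutations.
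\end{abstract}

\maketitle

\section{Introduction and notation}

Every permutation statistic is a linear combination of pattern counts, and for a few natural statistics the coefficients appear to be nonnegative. In this paper we prove this for the number of Hecke words. Signed permutations cost no extra effort, so we work with them from the start.

\subsection{Signed permutations and Hecke words}

Let $[n]=\{1,\ldots,n\}$. The group $B_n$ consists of the sequences $w=(w_1,\ldots,w_n)$ of integers whose absolute values form a permutation of $[n]$. The symmetric group $S_n$ is the subgroup with no negative entries. We always put $w_0=0$.

For $1\le i<n$, the sequence $ws_i$ is obtained from $w$ by exchanging the entries in positions $i$ and $i+1$. The sequence $ws_0$ is obtained by negating $w_1$. Let $\ell$ be the length function for these generators. A position $0\le i<n$ is a \emph{descent} of $w$ if $w_i>w_{i+1}$. This happens exactly when $\ell(ws_i)<\ell(w)$; see~\cite[Section 8.1]{bb}.

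Put $w*s_i=w$ if $i$ is a descent of $w$, and $w*s_i=ws_i$ otherwise. A \emph{Hecke word} for $w$ is a word $\bfa=(a_1,\ldots,a_N)$ such that
\[
(\cdots((e*s_{a_1})*s_{a_2})\cdots)*s_{a_N}=w,
\]
where $e$ is the identity. Its \emph{excess} is $N-\ell(w)$, so the Hecke words of excess zero are the reduced words. If $w\in S_n$, then the letter $0$ cannot occur, and these are the usual Hecke words of type~A. We write $\hw_k(w)$ for the number of Hecke words for $w$ of excess $k$.

A \emph{drop} of $\bfa$ is an index $t$ with $a_t\ge a_{t+1}+2$. Two words are in the same \emph{commutation class} if they are related by a sequence of exchanges of adjacent letters which differ by at least $2$. We write $\cc_k(w)$ for the number of commutation classes of Hecke words for $w$ of excess $k$. For $w\in S_n$, the number $\cc_0(w)$ also counts the rhombic tilings of a polygon associated with $w$~\cite{elnitsky}.

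\subsection{Pattern expansions}

Let $w\in B_n$ and $I\subseteq[n]$. Delete the entries of $w$ whose absolute values are not in $I$. Then relabel the remaining absolute values by $1,\ldots,|I|$, keeping their order and keeping the signs. The result is the \emph{pattern} $w|_I\in B_{|I|}$. For a signed permutation $p$ of any size, including size zero, let
\[
[p](w)=\#\{I\subseteq[n] : w|_I=p\}.
\]
For ordinary permutations, this is the number of occurrences of the classical pattern $p$ in $w$.

By inclusion-exclusion, every function $f$ on $\bigsqcup_n S_n$, or on $\bigsqcup_n B_n$, has a unique expansion
\begin{equation}\label{eqn:expansion}
f=\sum_p c_f(p)\,[p],
\qquad\text{where}\quad
c_f(p)=\sum_{J\subseteq[m]}(-1)^{m-|J|}f(p|_J)
\end{equation}
for $p$ of size $m$; see~\cite{branden-claesson} and~\cite[Section 2]{cdt}. Following~\cite{cdt}, we call $f$ \emph{pattern-positive} if every $c_f(p)$ is nonnegative.

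Cavey, Dennin and Tenner~\cite{cdt} proved that the number $\hw_0$ of reduced words is pattern-positive on the symmetric groups. On the basis of computations they proposed the following extension.

\begin{conjecture}[{\cite[Section 5]{cdt}}]\label{conj:cdt}
For every $k\ge0$, the statistic $\hw_k$ is pattern-positive on $\bigsqcup_n S_n$.
\end{conjecture}

\subsection{Results}

In Definition~\ref{def:essential} we attach to each Hecke word for $w\in B_n$ a subset of $[n]$, its set of \emph{essential wires}. The word is \emph{full} if this subset is all of $[n]$. Let $\hw_{k,d}(w)$ be the number of Hecke words for $w$ with excess $k$ and exactly $d$ drops.

\begin{theorem}\label{thm:main}
For all $k,d\ge0$, the statistic $\hw_{k,d}$ is pattern-positive on $\bigsqcup_n B_n$. The coefficient of $[p]$ is the number of full Hecke words for $p$ with excess $k$ and $d$ drops.
\end{theorem}

\begin{corollary}\label{cor:main}
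For every $k\ge 0$, the statistics $\hw_k$ and $\cc_k$ are pattern-positive, both for permutations and for signed permutations. In particular, Conjecture~\ref{conj:cdt} is true.
\end{corollary}

Truncating a positive expansion gives a lower bound. For instance, for $w\in S_n$ and $k\ge1$ we obtain
\begin{align}
\hw_k(w)&\ge\bigl([21]+(k-1)([231]+[312])+(2^{k+3}-2k-9)[321]\bigr)(w),\label{eqn:hw bound}\\
\cc_0(w)&\ge\bigl(1+[321]+3[4321]+36[54321]\bigr)(w).\label{eqn:cc bound}
\end{align}

Our bijection has one more application. For $w\in S_n$, let $z_m(w)$ be the number of multichains $w\ge u_1\ge\cdots\ge u_m$ in the right weak order. Thus $z_1(w)$ is the size of the interval $[e,w]$.

\begin{theorem}\label{thm:multichains}
For every $m\ge1$, the statistic $z_m$ is pattern-positive on $\bigsqcup_n S_n$.
\end{theorem}

\subsection{Literature review}

A pattern-positive statistic is monotone under pattern containment. For the numbers of reduced words and of their commutation classes, this monotonicity is due to Tenner~\cite{tenner}. Lower bounds by pattern counts arose for principal specializations of Schubert polynomials, in work of Weigandt~\cite{weigandt} and Gao~\cite{gao}.

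The closest earlier work is~\cite{cdt}, and the case of Corollary~\ref{cor:main} which concerns $\hw_0$ on $S_n$ is its main theorem. Our general strategy also comes from that paper. One embeds the objects belonging to each pattern $w|_I$ into those belonging to $w$, compatibly with intersections of the sets $I$, and then counts the objects which come from no proper pattern. Our contribution is a family of such embeddings for Hecke words of signed permutations which preserves the excess and the number of drops.

The main point is to read a Hecke word backwards. Read forwards, a redundant letter brings together two wires which have already crossed, and a third wire may be permanently stuck between them. Read backwards, the two wires have still to cross, and any wire between them can be moved out of the way.

\section{Definitions}

Fix $w\in B_n$. We call the elements of $[n]$ \emph{wires}. In a sequence $v\in B_n$, the wire $|v_i|$ is at position $i$. We also use a dummy wire $0$, which is always at position $0$.

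Let $i$ be a descent of $v$. Its \emph{wires} are $|v_i|$ and $|v_{i+1}|$ if $i\ge1$, and just $|v_1|$ if $i=0$. Its \emph{leader} is $|v_i|$. Thus the leader is always at position $i$, and it is the dummy wire when $i=0$.

\begin{definition}
A \emph{step} from $v$ consists of choosing a descent $i$ of $v$, and then either replacing $v$ by $vs_i$ (an \emph{active} step) or leaving $v$ unchanged (an \emph{idle} step). The position, wires and leader of the step are those of the chosen descent. A \emph{sorting} of $w$ is a finite sequence of steps leading from $w$ to $e$.

We write $i_t$ for the position of the $t$th step. The sorting has a \emph{jump} after step $t$ if $i_{t+1}\ge i_t+2$.
\end{definition}

\begin{lemma}\label{lem:reverse}
Sending a sorting to the word $(i_N,\ldots,i_1)$ is a bijection from the sortings of $w$ to the Hecke words for $w$. The number of idle steps becomes the excess, and jumps become drops.
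\end{lemma}

\begin{proof}
We have $u*s_i=v$ if and only if $i$ is a descent of $v$ and $u\in\{v,vs_i\}$. So the partial products of a Hecke word, listed in reverse, form a sorting, and every sorting arises from exactly one Hecke word in this way. Each active step lowers the length by one, so there are $\ell(w)$ active steps. The last claim is immediate.
\end{proof}

From now on we identify Hecke words with sortings.

Let $I\subseteq[n]$. Call a wire \emph{old} if it lies in $I$ and \emph{new} if it lies in $[n]\setminus I$. A descent, or a step, is \emph{old} if all of its wires are old, and \emph{new} otherwise. A new step from $v$ does not change $v|_I$. An old step from $v$ induces a step from $v|_I$, which is active exactly when the original step is. So the following definition makes sense.

\begin{definition}
The \emph{restriction} $\bfr|_I$ of a sorting $\bfr$ of $w$ is the sorting of $w|_I$ induced by the old steps of $\bfr$.
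\end{definition}

We will refer to the wires of $w|_I$ by their original names in $I$.

\section{The extension algorithm}

In this section we choose one preimage of each sorting of $w|_I$ under restriction.

\begin{definition}\label{def:standard}
A sorting of $w$ is \emph{$I$-standard} if it has the following properties.
\begin{enumerate}
\item[(S1)] Every idle step is old.
\item[(S2)] Just before any step $t$, there is no new descent at a position greater than $i_t$.
\item[(S3)] If step $t$ is new and $T$ is the first old step after it, then just before step $t$ the leader of step $T$ is at a position at most $i_t$.
\end{enumerate}
Condition (S3) is vacuous when no old step follows step $t$.
\end{definition}

\begin{algorithm}[Extension]\label{alg:extend}
Input: a sorting $\bfq$ of $w|_I$. Start with $v\leftarrow w$, and build a sequence of steps as follows.
\begin{enumerate}
\item If $\bfq$ has unused steps, call the first of them \emph{pending}, and let $h$ be the position of its leader in $v$. Otherwise let $h=0$.
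\item If $v$ has a new descent at a position at least $h$, perform an active step at the rightmost new descent, and go to (1).
\item Otherwise, if there is a pending step, perform it on $v$, mark it as used, and go to (1). If there is none, stop.
\end{enumerate}
\end{algorithm}

For example, let $w=4231$ and $I=\{1,2,4\}$. Let $\bfq$ consist of an idle step on the wires $4,2$, followed by active steps on $4,2$, on $4,1$, and on $2,1$. The algorithm produces
\[
4231\xrightarrow{3}4213\xrightarrow{1}4213\xrightarrow{1}2413\xrightarrow{2}2143\xrightarrow{3}2134\xrightarrow{1}1234,
\]
in which the two steps at position $3$ are new. The corresponding Hecke word is $(1,3,2,1,1,3)$.

\begin{proposition}\label{prop:bijection}
Restriction is a bijection from the $I$-standard sortings of $w$ to the sortings of $w|_I$. Its inverse is Algorithm~\ref{alg:extend}.
\end{proposition}

\begin{proof}
Throughout the algorithm, $v|_I$ is the result of applying the used steps of $\bfq$ to $w|_I$. We first check that instruction (3) can be carried out. The pending step concerns two entries $v_h>v_g$ with $h<g$, where $v_0=0$ as usual. All wires strictly between positions $h$ and $g$ are new. Some position in $\{h,\ldots,g-1\}$ is a descent of $v$. If $g>h+1$, this descent is new, so instruction (2) would have applied. Hence $g=h+1$, and the pending step is an old step from $v$.

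Each pass through (2) lowers $\ell(v)$, and each pass through (3) uses a step of $\bfq$ without raising $\ell(v)$. So the algorithm stops. At that point $v$ has no new descent. It has no old descent either, since $v|_I$ is the identity. Thus $v=e$, and the output is a sorting of $w$ with restriction $\bfq$. It satisfies (S1)--(S3) by construction.

Now let $\bfr$ be any $I$-standard sorting with restriction $\bfq$, and suppose that it agrees with the output up to some point. If the next step of $\bfr$ is new, then it is active by (S1), it is at the rightmost new descent by (S2), and its position is at least $h$ by (S3). So it is the step made by instruction (2). If the next step is old, then it is the pending step and has position $h$. By (S2) there is no new descent at a position at least $h$, so it is the step made by instruction (3). If $\bfr$ has no next step, then $v=e$ and the algorithm stops too. By induction, $\bfr$ is the output.
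\end{proof}

\section{Essential wires}

We now fix a sorting and ask for which sets $I$ it is $I$-standard. Conditions (S1) and (S2) simply require certain wires to be old. Condition (S3) does not have this form, since the first old step after a given step depends on $I$. We will replace it by two conditions which do.

A \emph{run} of a sorting is a maximal block of consecutive active steps whose positions are $i,i+1,\ldots,j$, where $1\le i\le j$. Every active step at a nonzero position belongs to exactly one run. All steps of a run have the same leader, which travels from position $i$ to position $j+1$.

\begin{definition}\label{def:essential}
The set $\Ess(\bfr)\subseteq[n]$ of \emph{essential wires} of a sorting $\bfr$ consists of:
\begin{enumerate}
\item[(E1)] the wires of every idle step;
\item[(E2)] for every step $t$, the wires of every descent which is present just before step $t$ at a position greater than $i_t$;
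\item[(E3)] the wires of every step after which there is a jump;
\item[(E4)] the leader of every run $i,\ldots,j$ which is immediately followed by a step at a position at least $i$.
\end{enumerate}
\end{definition}

In the example above, the essential wires are $1$, $2$ and $4$.

\begin{proposition}\label{prop:essential}
A sorting $\bfr$ is $I$-standard if and only if $\Ess(\bfr)\subseteq I$.
\end{proposition}

\begin{proof}
Conditions (S1) and (S2) say exactly that the wires in (E1) and (E2) are old. Assume that they hold. We must show that (S3) holds if and only if the wires in (E3) and (E4) are old.

Suppose first that (S3) holds, and that there is a jump after step $t$. Step $t$ does not affect the positions beyond $i_t+1$. So the descent used by step $t+1$ was already present before step $t$, and it is old by (S2). Its leader was then at position $i_{t+1}>i_t$. By (S3), step $t$ cannot be new. Thus the wires in (E3) are old.

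Next, suppose that a run $i,\ldots,j$ with a new leader $x$ is immediately followed by a step $T$ at a position $g\ge i$. All steps of the run are new, so $g\le j+1$ by the previous paragraph. We have $g\ne j$, because $j$ is not a descent at the end of the run. If $g=j+1$, then step $T$ has leader $x$ and is active by (S1), contrary to the maximality of the run. Therefore $i\le g\le j-1$.

The two entries used by step $T$ were then at positions $g+1$ and $g+2$ when the run began. They formed a descent at position $g+1>i$, which is old by (S2). So $T$ is the first old step after the first step of the run, and these two steps violate (S3). This contradiction shows that the wires in (E4) are old.

Conversely, suppose that the wires in (E3) and (E4) are old, but (S3) fails. Let $t$ be the last new step at which it fails. Let $T$ be the first old step after $t$, let $a$ be its leader, and let $p_s$ be the position of $a$ just before step $s$. Then
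\begin{equation}\label{eqn:positions}
p_t>i_t,\qquad\text{and}\qquad p_s\le i_s\quad\text{for }t<s\le T.
\end{equation}
If $p_t\ge i_t+2$, then $i_{t+1}\ge p_{t+1}=p_t\ge i_t+2$. This is a jump after a new step, which (E3) excludes.

So $p_t=i_t+1$, and $a$ is a wire of step $t$. Since this step is new and $a$ is old, we have $i_t\ge1$, and the leader $x$ of step $t$ is new. The step is active by (S1), so $p_{t+1}=i_t$. A step at a position at least $p_s$ cannot move $a$ to the left. Hence~\eqref{eqn:positions} gives
\[
i_s\ge p_s\ge i_t\qquad\text{for }t<s\le T.
\]
The run containing step $t$ has leader $x$, so it consists of new steps and ends before step $T$. The step immediately after it has position at least $i_t$, which is at least the first position of the run. By (E4), the wire $x$ is old, a contradiction.
\end{proof}

\begin{lemma}\label{lem:statistics}
Let $\bfr$ be $I$-standard. The two steps of any jump of $\bfr$ are old, and restriction gives a bijection between the jumps of $\bfr$ and those of $\bfr|_I$. Also, $\bfr$ and $\bfr|_I$ have the same number of idle steps.
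\end{lemma}

\begin{proof}
The last claim is (S1). The first step of a jump is old by (E3), and the second is old by (E2).

Let $s<T$ be old steps with no old step between them. They form a jump of $\bfr|_I$ exactly when, just after step $s$, the leader of step $T$ lies to the right of all wires of step $s$. This means that its position in $\bfr$ is at least $i_s+2$. If steps $s$ and $T$ form a jump of $\bfr$, this condition holds. Conversely, if it holds, then $i_{s+1}\ge i_s+2$, either because $s+1=T$ or by (S3). So $\bfr$ has a jump after step $s$. The second step of this jump is old, and is therefore step $T$.
\end{proof}

\section{The pattern expansion}

We now have everything needed for the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p\in B_m$, and let $\mathcal{R}$ be the set of sortings of $p$ with $k$ idle steps and $d$ jumps. Lemmas~\ref{lem:reverse} and~\ref{lem:statistics} and Propositions~\ref{prop:bijection} and~\ref{prop:essential} show that, for every $J\subseteq[m]$,
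\[
\hw_{k,d}(p|_J)=\#\{\bfr\in\mathcal{R}:\Ess(\bfr)\subseteq J\}.
\]
By~\eqref{eqn:expansion}, the coefficient of $[p]$ in $\hw_{k,d}$ is therefore
\begin{equation}\label{eqn:sieve}
\sum_{\bfr\in\mathcal{R}}\ \sum_{\Ess(\bfr)\subseteq J\subseteq[m]}(-1)^{m-|J|}
=\#\{\bfr\in\mathcal{R}:\Ess(\bfr)=[m]\}.
\end{equation}
This is the number of full Hecke words for $p$ with excess $k$ and $d$ drops.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $\hw_k=\sum_d\hw_{k,d}$. We claim also that $\cc_k=\hw_{k,0}$. Commuting two letters preserves the property of being a Hecke word for $w$, so it suffices to see that each commutation class contains exactly one word with no drops.

This is a case of the lexicographic normal form for partially commuting letters~\cite{anisimov-knuth}, and we recall the argument. Replace a factor $ab$ by $ba$ whenever $a\ge b+2$. Each replacement lowers the word lexicographically, so the process terminates. Two disjoint replacements can be made in either order. Two overlapping ones occur in a factor $abc$ with $a\ge b+2\ge c+4$, and either can be continued to $cba$. The diamond lemma now gives the claim.

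Thus $\hw_k$ and $\cc_k$ are pattern-positive for signed permutations. Every pattern of an ordinary permutation is an ordinary permutation, so the expansions restrict to the symmetric groups.
\end{proof}

To obtain~\eqref{eqn:hw bound}, observe that an idle step may be made at any descent of the current permutation. Hence $\sum_k\hw_k(p)x^k$ equals
\[
\frac{1}{1-x},\qquad \frac{1}{(1-x)^2},\qquad \frac{2}{(1-2x)(1-x)^2}
\]
for $p\in\{21,132,213\}$, for $p\in\{231,312\}$, and for $p=321$, respectively. It equals $1$ for an identity permutation. The coefficients then follow from~\eqref{eqn:expansion}. The coefficients in~\eqref{eqn:cc bound} follow in the same way from the well-known numbers $1,1,2,8,62$ of commutation classes of the longest elements of $S_1,\ldots,S_5$.

\section{Multichains in the weak order}

In this section $w\in S_n$, and sortings have no idle steps. We will encode a multichain by a sorting which has been cut into pieces.

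\begin{definition}
An \emph{obstruction} in a sorting is a block of consecutive steps which is either a jump, or has positions $i,i+1,\ldots,j,i$ for some $j>i$.
\end{definition}

A reduced word has no factor of either kind exactly when the first letters of its runs strictly decrease. Every permutation has exactly one such reduced word. It is given by the standard factorization $R_{n-1}\cdots R_1$ into minimal coset representatives
\[
R_i\in\{e,\ s_i,\ s_is_{i+1},\ \ldots,\ s_i\cdots s_{n-1}\};
\]
see~\cite[Section 2.4]{bb}.

\begin{lemma}\label{lem:obstructions}
Let $\bfr$ be $I$-standard. The first and last steps of every obstruction of $\bfr$ are old. Two old steps are the first and last steps of an obstruction of $\bfr$ if and only if they are so in $\bfr|_I$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:statistics} deals with jumps. In an obstruction of the second kind, a wire $x$ passes wires $y$, $z$ and possibly others in succession, and then $y$ passes $z$. If this happens in $\bfr$, then $x$ is old by (E4), and $y,z$ are old by (E2). The old steps of the block then form an obstruction of $\bfr|_I$ with the same first and last steps.

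Conversely, take such an obstruction of $\bfr|_I$. Let $s$ and $T$ be its first and last steps, viewed in $\bfr$, and put $i=i_s$. We show by induction that steps $s,\ldots,T-1$ all have leader $x$. This is given for the old ones. Let $s<t<T$ be a new step, and assume the claim for the earlier steps. Just before step $t$, the wire $y$ is at position $i$ and $x$ is to its right. The next old step has leader $x$ or $y$, so $i_t\ge i$ by (S3).

Any descent at a position at least $i$ which does not involve $x$ was already present before step $s$, at a position greater than $i$. It is old by (S2). So step $t$ involves $x$. The wire immediately to the left of $x$ has just been passed by $x$, and is smaller. Hence $x$ is the leader of step $t$, which completes the induction.

Steps $s,\ldots,T$ therefore have positions $i,i+1,\ldots,j,i$. Here $j>i$, since $x$ passes both $y$ and $z$.
\end{proof}

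\begin{proof}[Proof of Theorem~\ref{thm:multichains}]
Given $w\ge u_1\ge\cdots\ge u_m\ge e$, join each term to the next by the unique sequence of active steps with no obstruction. This identifies the multichains with the \emph{cut sortings} $(\bfr;t_1,\ldots,t_m)$. Here $\bfr$ is a sorting of $w$, we have $0\le t_1\le\cdots\le t_m\le\ell(w)$, and every obstruction, with first step $s$ and last step $T$, satisfies $s\le t_j<T$ for some $j$.

Define the essential set of a cut sorting to be $\Ess(\bfr)$, together with the wires of step $t_j$ for each $t_j>0$. This set is contained in $I$ exactly when $\bfr$ is $I$-standard and every cut is at the beginning or immediately after an old step. Such cuts correspond bijectively to arbitrary cuts of $\bfr|_I$. By Lemma~\ref{lem:obstructions}, they split every obstruction of $\bfr$ if and only if they split every obstruction of $\bfr|_I$.

By Proposition~\ref{prop:bijection}, there are thus exactly $z_m(w|_I)$ cut sortings of $w$ whose essential set lies in $I$. The computation~\eqref{eqn:sieve} shows that the coefficient of $[w]$ in $z_m$ counts the cut sortings of $w$ in which every wire is essential.
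\end{proof}

\section{Future work}

Our interpretation of the coefficients does not immediately say which of them vanish. It would be useful to have a direct description of the permutations which have a full word with a given excess and number of drops.

One can also ask about other Coxeter groups. The most direct analogue in type~D is false. Define the pattern of $w\in D_n$ on $I$ by intersecting its inversion set with the roots $\pm e_i\pm e_j$ for $i,j\in I$. Take the element of $D_3$ with inversion set $\{e_3\pm e_1,\ e_3\pm e_2\}$, which belongs to a family used for another purpose in~\cite{gaetz-gao}. It has two reduced words, and its three patterns of size two have $2$, $2$ and $1$ reduced words. Its coefficient in the expansion of the number of reduced words is therefore $2-5+3-1=-1$. We do not know whether another notion of pattern restores positivity.

\begin{thebibliography}{9}

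\bibitem{anisimov-knuth}
A.~V. Anisimov and D.~E. Knuth, \emph{Inhomogeneous sorting}, Internat. J. Comput. Inform. Sci. \textbf{8} (1979), 255--260.

\bibitem{bb}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{branden-claesson}
P.~Br\"and\'en and A.~Claesson, \emph{Mesh patterns and the expansion of permutation statistics as sums of permutation patterns}, Electron. J. Combin. \textbf{18} (2011), no.~2, Paper 5.

\bibitem{cdt}
I.~Cavey, H.~Dennin and B.~E. Tenner, \emph{Pattern expansions of permutation statistics}, arXiv:2601.03918.

\bibitem{elnitsky}
S.~Elnitsky, \emph{Rhombic tilings of polygons and classes of reduced words in Coxeter groups}, J. Combin. Theory Ser. A \textbf{77} (1997), 193--221.

\bibitem{gaetz-gao}
C.~Gaetz and Y.~Gao, \emph{Diameters of graphs of reduced words and rank-two root subsystems}, arXiv:2105.08762.

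\bibitem{gao}
Y.~Gao, \emph{Principal specializations of Schubert polynomials and pattern containment}, European J. Combin. \textbf{94} (2021), 103291.

\bibitem{tenner}
B.~E. Tenner, \emph{Reduced word manipulation: patterns and enumeration}, J. Algebraic Combin. \textbf{46} (2017), 189--217.

\bibitem{weigandt}
A.~Weigandt, \emph{Schubert polynomials, 132-patterns, and Stanley's conjecture}, Algebr. Comb. \textbf{1} (2018), 415--423.

\end{thebibliography}

\end{document}
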